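\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\vr}{\vec{r}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vu}{\vec{u}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Steady states sustained by a magnetic field and a general non-conservative force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a charged Brownian particle with inertia in the plane and ask for which forces a static magnetic field can produce a steady state. We prove that such a field exists for every smooth force that is not a gradient outside any disc, and that the reversed field gives no steady state. No trap, symmetry, or growth bound is assumed. For real-analytic forces this settles the question: a suitable field exists if and only if the force is non-conservative or its Boltzmann weight is normalizable. The heat dissipation can be made arbitrarily small. We also solve the problem for linear forces and uniform fields in every dimension. A non-conservative linear force can be stabilized by a uniform field if and only if its force matrix has a positive determinant.
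\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle under a non-conservative force is a basic model of stochastic thermodynamics~\cite{Seifert}. Its currents and heat production are usually studied in a steady state, whose existence is not automatic when the particle has inertia. A magnetic field cannot help if the force is conservative, since it leaves the Boltzmann distribution unchanged~\cite{vanLeeuwen}.

Lee and Kwon~\cite{LeeKwon} showed that the field does matter when a torque is present. For mass $m$, friction $\gamma$, an isotropic harmonic trap of stiffness $k$, a linear torque of strength $a$, and a uniform field $b$, they obtained the existence condition
\begin{equation}
\Omega=k+ab/\gamma-ma^2/\gamma^2>0 .
\label{Omega}
\end{equation}
They treated anisotropy to first order in $b$. Linear models of this kind have also been used for uncertainty relations~\cite{Chun}, heat engines~\cite{engine}, and response relations in a rotating bath~\cite{Kush}. Confinement by rotation in a magnetic field is also known for axially symmetric non-neutral plasmas~\cite{Dubin}.

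The linear problem is one of gyroscopic stabilization in mechanics. Two degrees of freedom are covered by the Routh--Hurwitz conditions~\cite{Bottema,KV}, and stabilization under non-conservative forces is studied in Refs.~\cite{Kirillov,Kosov}. Hao~\cite{Hao} recently found a complete criterion in every dimension for indefinite damping, with a symmetric positive-definite force matrix. For nonlinear Langevin dynamics, the usual existence proofs rest on a confining potential~\cite{MSH,HM}. We know of no earlier existence theorem for a general force with neither confinement nor symmetry.

In this paper we determine which forces can be held in a steady state by a magnetic field. There are three main results.

(A) \emph{Let $\vf$ be a smooth force in the plane that is not the gradient of a single-valued function outside any disc. At any given temperature there is a smooth field $b_1(\vr)$ such that $sb_1$ gives a unique, globally attracting steady state for every $s>0$, and no steady state for any $s<0$. The same $b_1$ works for all $m,\gamma>0$.}

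(B) \emph{A real-analytic force in the plane has a steady state in some smooth magnetic field if and only if it is non-conservative, or it is conservative with a normalizable Boltzmann weight.}

(C) \emph{In any dimension, a linear force $-\sF\vr$ with $\sF\neq\sF^{\rm T}$ has a steady state in some uniform magnetic field if and only if $\det\sF>0$.}

Thus an arbitrarily weak torque suffices to hold the particle against any repulsive potential, including saddles where every uniform field fails.

Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:existence} we derive a criterion for a given force and a given strong field, and prove (A)--(C). Section~\ref{sec:ness} concerns localization and heat production. Section~\ref{sec:summary} summarizes the results and their limits. A geometric lemma is proved in the Appendix.

\section{Model}
\label{sec:model}

The position $\vr=(x,y)$ and the velocity $\vv=\dot{\vr}$ obey
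\begin{equation}
m\dot{\vv}=\vf(\vr)+b(\vr)\sJ\vv-\gamma\vv+\vec\eta(t),
\label{langevin}
\end{equation}
where $\sJ(x,y)=(-y,x)$. The noise is Gaussian with zero mean and $\langle\eta_i(t)\eta_j(t')\rangle=2\gamma\beta^{-1}\delta_{ij}\delta(t-t')$. As in Ref.~\cite{LeeKwon}, $b$ is minus the charge times the perpendicular field. The functions $\vf$ and $b$ are smooth and otherwise arbitrary. Equation~(\ref{Omega}) concerns $\vf=-k\vr+a\sJ\vr$ and constant $b$.

Except in Sec.~\ref{sec:uniform}, we choose units with $m=\gamma=\beta=1$. The backward Kramers operator is $\cL=b\,\partial_\varphi+\cL_0$, where
\begin{equation}
\partial_\varphi=\sJ\vv\cdot\nabla_v,\quad
\cL_0=\vv\cdot\nabla+(\vf-\vv)\cdot\nabla_v+\nabla_v^2 .
\end{equation}
A trajectory that reaches infinity in finite time (explodes) is removed. A steady state is an invariant probability distribution, so trajectories drawn from it almost surely do not explode.

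Equation~(\ref{langevin}) satisfies H\"ormander's bracket condition. It is also controllable, since any smooth path $\vr(t)$ is produced by some $\vec\eta(t)$. Two standard facts therefore apply~\cite{MT,ReyBellet,MSH}.

(F1) A steady state, if it exists, is unique and ergodic. It has a smooth density $\rho_{\rm ss}$ and gives positive weight to every nonempty open set.

(F2) Suppose that a smooth function $W(\vr,\vv)$ tends to $+\infty$ at infinity and that $\cL W\le-1$ outside a compact set. Then there is no explosion, a steady state exists, and every initial distribution converges to it in total variation. If also $\cL W\le M-h$ everywhere, with a constant $M$ and a function $h\ge0$, then $\langle h\rangle\le M$ in the steady state.

\section{Existence of steady state}
\label{sec:existence}

\subsection{Conservative force}
\label{sec:cons}

Let $\vf=-\nabla V$ and $\rho_{\rm B}=e^{-v^2/2-V}$. We check that the classical conclusion survives when $V$ and $b$ grow arbitrarily fast.

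Change $V$ and $b$ outside the disc $r\le n$ so that $V$ is a confining quadratic and $b=0$ far away. The new Boltzmann distribution is invariant, and paths that stay in the disc are unaffected. Letting $n\to\infty$ gives $T_t\rho_{\rm B}\le\rho_{\rm B}$, where $T_t$ evolves densities under the original dynamics.

Suppose that $\rho_{\rm B}$ is integrable and take it as the initial weight. The mean path length up to time $t$ or explosion is at most $t\int v\rho_{\rm B}/\int\rho_{\rm B}<\infty$. Hence $\vr$ stays bounded, and so does $\vv$, which then obeys a linear equation with bounded coefficients. No mass is lost, so $T_t\rho_{\rm B}=\rho_{\rm B}$.

Conversely, suppose that $\rho_{\rm ss}$ exists, and put $\nu=\min(\rho_{\rm ss},c\rho_{\rm B})$ with $c>0$. Then $T_t\nu\le\nu$, and $\nu$ loses no mass because $\nu\le\rho_{\rm ss}$. So $\nu$ is invariant, and (F1) gives $\nu=c'\rho_{\rm ss}$ with $c'=\int\nu$. For small $c$ we have $c'<1$. Then $c\rho_{\rm B}=c'\rho_{\rm ss}$ on the dense set where $\rho_{\rm ss}>0$, and everywhere by continuity.

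Thus, for every $b$, a steady state exists if and only if
\begin{equation}
\int e^{-V}d^2r<\infty .
\label{boltzmann}
\end{equation}
The argument holds in any dimension.

\subsection{General criterion in a strong magnetic field}
\label{sec:criterion}

Now let $\vf$ be arbitrary. Let $\vu(\vr)$, $\Psi(\vr)$, and $\epsilon(\vr)$ be smooth on the plane, and suppose that outside some disc
\begin{equation}
\epsilon b=1,\qquad \nabla\Psi=b\sJ\vu .
\label{flux}
\end{equation}
We define
\begin{align}
g&=-\nabla\cdot\vu-\vf\cdot\vu,\label{g}\\
N&=1+|\vf|+|\nabla\vf|+\sum_{i=0}^{3}|\nabla^i\vu|,\\
\kappa&=N^3\left(|\epsilon|+|\nabla\epsilon|\right),
\end{align}
and assume that, as $r\to\infty$,
\begin{equation}
\frac{g}{1+|\vf|^8}\to+\infty,\qquad \kappa\to0,\qquad
\frac{|\Psi|}{N^8}\to\infty .
\label{hyp}
\end{equation}
The last two limits say that the field is strong far from the origin. Since $N\ge1$, either $\Psi\to+\infty$ or $\Psi\to-\infty$. We show that this sign decides existence.

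\subsubsection{Removal of the cyclotron oscillation}

We add correctors to $\Psi$ that cancel the rapidly oscillating terms of $\cL\Psi$. This way of building Lyapunov functions was used for oscillator chains in Refs.~\cite{HairerMattingly,Hairer}. Put $D=\nabla\cdot\vu$ and
\begin{equation}
Z_0=\Psi+\vu\cdot\vv+Dv^2/4 .
\end{equation}
The first two terms generalize the canonical angular momentum. Where Eq.~(\ref{flux}) holds, the terms of $\cL Z_0$ that contain $b$ cancel, because $\vv\cdot\sJ\vu+\vu\cdot\sJ\vv=0$. The remaining terms are
\begin{align*}
\cL_0(\vu\cdot\vv)&=v_iv_j\partial_iu_j+\vf\cdot\vu-\vu\cdot\vv,\\
\cL_0\frac{Dv^2}{4}&=\frac{v^2}{4}\vv\cdot\nabla D+\frac D2\vf\cdot\vv-\frac{Dv^2}{2}+D .
\end{align*}
Let $\Sigma$ be the traceless symmetric part of $\partial_iu_j$, and let $\vec w=-\vu+D\vf/2+v^2\nabla D/4$. Then
\begin{equation}
\cL Z_0=-g+\vv\cdot\Sigma\vv+\vec w\cdot\vv .
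\end{equation}
We have $\partial_\varphi\vv=\sJ\vv$, $\partial_\varphi\vec w=0$, and $\sJ^{\rm T}\Sigma\sJ=-\Sigma$. Therefore
\begin{equation}
\chi=\vec w\cdot\sJ\vv+\tfrac12\vv\cdot\Sigma\sJ\vv
\end{equation}
satisfies $\partial_\varphi\chi=-\vec w\cdot\vv-\vv\cdot\Sigma\vv$. For $Z=Z_0+\epsilon\chi$ we obtain the exact identity
\begin{equation}
\cL Z=-g+\epsilon\cL_0\chi+\chi\,\vv\cdot\nabla\epsilon .
\label{identity}
\end{equation}

Write $\sigma=1+v$, and let $c$ denote numerical constants. The function $\chi$ is cubic in $\vv$. Its coefficients and their first derivatives are bounded by $cN^2$. Hence $|\chi|\le cN^2\sigma^3$, $|\nabla_v\chi|\le cN^2\sigma^2$, and $|\cL_0\chi|\le cN^3\sigma^4$. Wherever Eq.~(\ref{flux}) holds and $\kappa\le1$, it follows that
\begin{gather}
|Z-\Psi|\le cN\sigma^3,\qquad |\nabla_vZ|\le cN\sigma^2,\nonumber\\
|\cL Z+g|\le c\kappa\sigma^4 .
\label{bounds}
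\end{gather}

To control large velocities we use $E=v^8$, for which $\sigma^8\le c(1+E)$. Young's inequality gives a numerical constant $c_0$ with
\begin{align}
\cL E&=8v^6\vf\cdot\vv-8v^8+64v^6\nonumber\\
&\le-4E+c_0(1+|\vf|^8).
\label{LE}
\end{align}

\subsubsection{Inward drift}

Suppose that $\Psi\to+\infty$, and take $W=Z+E$. For large $r$, Eq.~(\ref{bounds}) gives $W\ge\Psi-cN^2+E/2$. Once $\kappa$ is below a numerical threshold, Eqs.~(\ref{bounds}) and (\ref{LE}) also give
\begin{equation}
\cL W\le-g+(c_0+1)(1+|\vf|^8)-3E .
\label{LW}
\end{equation}
By Eq.~(\ref{hyp}), $W\to+\infty$ and $\cL W\to-\infty$ as $r\to\infty$, uniformly in $\vv$.

On a bounded set of positions, $Z$ and $\cL Z$ are polynomials in $\vv$ of degree at most four with bounded coefficients. There $E$ and $\cL E$ dominate, and the same two limits hold as $v\to\infty$. Thus (F2) applies.

\subsubsection{Outward drift}

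Suppose that $\Psi\to-\infty$. Put $P=-\Psi$ and $Y=-Z$, and consider the region
\begin{equation}
\mathcal D=\{r>r_0,\ E<P^{3/2}\}.
\end{equation}
Below, $o(1)$ denotes a quantity that tends to zero as $r_0\to\infty$, uniformly on the closure of $\mathcal D$. There $\sigma\le2P^{3/16}$ and $N=o(1)P^{1/8}$, so Eq.~(\ref{bounds}) yields
\begin{gather}
\frac YP=1+o(1),\quad \frac{\sigma^4}{Y}=o(1),\quad
\frac{|\nabla_vY|^2}{Y}=o(1),\nonumber\\
\frac{|\nabla_vY\cdot\nabla_vE|}{Y}\le\frac{cN\sigma^9}{P}=o(1)(1+E).
\label{small}
\end{gather}
For the positive function $X=2Y^{-1/2}+EY^{-3/2}$, the chain rule gives
\begin{align}
Y^{3/2}\cL X={}&-\Big(1+\frac{3E}{2Y}\Big)\cL Y+\cL E\nonumber\\
&+\Big(\frac32+\frac{15E}{4Y}\Big)\frac{|\nabla_vY|^2}{Y}
-\frac{3\nabla_vY\cdot\nabla_vE}{Y}.
\end{align}
We insert $\cL Y\ge g-c\kappa\sigma^4$, with $g>0$, and use Eqs.~(\ref{LE}) and (\ref{small}). The result is
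\begin{equation}
Y^{3/2}\cL X\le-g+c_0(1+|\vf|^8)-4E+o(1)(1+E).
\end{equation}
Fix $r_0$ so large that $\cL X\le0$ and $1/2\le Y/P\le2$ in $\mathcal D$.

On the boundary of $\mathcal D$, $X$ is bounded below by some $X_0>0$. Indeed, $Y$ is bounded on the part $r=r_0$, and $EY^{-3/2}\ge2^{-3/2}$ on the part $E=P^{3/2}$. Stopped at the boundary, $X$ is a nonnegative local supermartingale. A trajectory starting at $(\vr,\vv)\in\mathcal D$ therefore reaches the boundary with probability at most $X(\vr,\vv)/X_0$.

Since $X(\vr,\vec0)\to0$ as $r\to\infty$, this probability is below $1/2$ on a nonempty open set of initial states. If a steady state existed, this set would have positive weight, and almost every trajectory would visit the disc $r<r_0$, by (F1). This is a contradiction.

We have proved the following criterion. \emph{Under Eqs.~(\ref{flux}) and (\ref{hyp}), a steady state exists if and only if $\Psi\to+\infty$. It is then unique and attracts every initial distribution.}

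The criterion has a simple physical meaning. In a strong field, the center of the cyclotron orbit drifts with the mean velocity~\cite{Northrop,Bostan}
\begin{equation}
\vv_{\rm d}=b^{-1}\sJ\big(\vf-\nabla\ln|b|\big).
\label{drift}
\end{equation}
Equation~(\ref{flux}) implies $\nabla\cdot(b\vu)=0$, and so $\vv_{\rm d}\cdot\nabla\Psi=-g$. The drift thus crosses the distant level curves of $\Psi$ inward in one case and outward in the other. Equation~(\ref{drift}) also shows that the profile of $b$ can cancel any gradient part of $\vf$. This suggests the next construction.

\subsection{Non-conservative force}
\label{sec:construction}

Assume that $\vf$ is not a gradient outside any disc. The Appendix provides a smooth family of closed curves $r=R(\psi,\theta)$, labeled by $\psi\ge1$, with $\partial_\psi R>0$ and $\min_\theta R\to\infty$, whose circulation
\begin{equation}
C(\psi)=\int_0^{2\pi}\vf\cdot\partial_\theta\vr\,d\theta
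\end{equation}
never vanishes. We may take $C>0$, because the reflection $y\to-y$ reverses both $C$ and $b$.

Outside the first curve, $(\psi,\theta)$ are coordinates with Jacobian $j=R\,\partial_\psi R>0$, and $\sJ\nabla\psi=j^{-1}\partial_\theta\vr$. We split the tangential force as
\begin{equation}
\vf\cdot\partial_\theta\vr=\frac{C(\psi)}{2\pi}-\partial_\theta U,\qquad U(\psi,0)=0 .
\label{split}
\end{equation}
This defines a smooth function $U$ that is periodic in $\theta$. We now choose
\begin{equation}
\vu=-A(\psi)e^{U}\sJ\nabla\psi,\qquad b_1=\frac{e^{-U}}{\mu(\psi)},
\label{choice}
\end{equation}
with smooth $A\ge0$ and $\mu>0$. We take $A=0$ for $\psi\le3/2$. Inside the curve $\psi=3/2$ we set $\vu=0$ and continue $b_1$ as a smooth positive function.

For $b=sb_1$ with $s\ne0$, Eq.~(\ref{flux}) holds on the whole plane, with $\epsilon=1/b$ and
\begin{equation}
\Psi=s\int_1^\psi\frac{A(\psi')}{\mu(\psi')}\,d\psi' ,
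\end{equation}
continued by zero inside the first curve. Since $\sJ\nabla\psi$ is divergence free, $\nabla\cdot\vu=-Ae^U\partial_\theta U/j$. Equations~(\ref{g}) and (\ref{split}) then give
\begin{equation}
g=\frac{A\,C\,e^U}{2\pi j}\ge0 .
\label{gpos}
\end{equation}

First we choose $A$. Each curve is compact, so for $\psi\ge2$ we can make $g$ exceed any prescribed continuous function. We require
\begin{equation}
g\ge(c_0+1+r)(1+|\vf|^8)+\Lambda\quad\text{for }\psi\ge2,
\label{gchoice}
\end{equation}
where the constant $\Lambda\ge0$ is kept for later use. This fixes $\vu$ and $N$, and gives the first limit in Eq.~(\ref{hyp}).

Next we choose $\mu$. Given a positive continuous function $\phi$ on $[1,\infty)$, there is a smooth $\mu$ with
\begin{equation}
\mu>0,\qquad\mu'<0,\qquad\mu+|\mu'|\le\phi .
\label{mu}
\end{equation}
It suffices to take $\mu=\int_\psi^\infty\mu_1$, with $\mu_1$ smooth and $0<\mu_1(\psi)\le\frac12e^{-\psi}\min_{[1,\psi]}\phi$. For $\psi\ge2$ we have
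\[
|s|\kappa\le(\mu+|\mu'|)\,N^3e^U(1+|\nabla U|+|\nabla\psi|).
\]
Let $N_*(\psi)$ be the maximum of $N$ on and inside the curve $\psi$. We take $\phi$ so small that, for $\psi\ge2$,
\begin{equation}
|s|\kappa\le1/\psi,\qquad A/\mu\ge(\psi+1)N_*(\psi+1)^8 .
\end{equation}
This choice does not depend on $s$. Integration from $\psi-1$ to $\psi$ gives $\Psi/s\ge\psi N^8$ for $\psi\ge3$.

All of Eq.~(\ref{hyp}) now holds, and $\Psi\to+\infty$ exactly when $s>0$. A change of $m$ or $\gamma$ at fixed $\beta$ only rescales the units. It multiplies $g$, $\Psi$, and the individual terms of $N$ and $\kappa$ by positive constants, which preserves Eq.~(\ref{hyp}). This proves (A).

If a real-analytic force is a gradient outside a disc, its curl vanishes identically and it is conservative. Hence (A) and Eq.~(\ref{boltzmann}) cover all analytic forces, which proves (B).

The field can often be written explicitly. Let $V$ be any polynomial of degree $n$, let $p>n$ be even, and take
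\begin{equation}
\vf=-\nabla V+a\sJ\vr,\qquad b=b_0\,e^{r^p-V},
\label{example}
\end{equation}
with $ab_0\ne0$. For $r\ge1$ we put $\vu=-a\exp(r^{n+1/2}+V)\sJ\vr$. Then
\begin{align*}
g&=a^2r^2\exp(r^{n+1/2}+V),\\
\nabla\Psi&=ab_0\exp(r^p+r^{n+1/2})\,\vr .
\end{align*}
Since $\ln N=O(r^{n+1/2})$, Eq.~(\ref{hyp}) holds. The exact existence condition for the model~(\ref{example}) is therefore
\begin{equation}
ab_0>0,
\end{equation}
whatever the shape and sign of $V$.

\subsection{Linear force in a uniform magnetic field}
\label{sec:uniform}

We restore $m$ and $\gamma$ and consider, in $d$ dimensions,
\begin{equation}
m\dot{\vv}=-\sF\vr-(\gamma+\sB)\vv+\vec\eta ,
\end{equation}
where a uniform field is a constant antisymmetric matrix $\sB$. A steady state exists if and only if all roots of
\begin{equation}
p(\lambda)=\det\left[m\lambda^2+\lambda(\gamma+\sB)+\sF\right]
\end{equation}
have negative real parts~\cite{Zakai}. In particular, $p(0)=\det\sF>0$ is necessary. For symmetric $\sF$, Sec.~\ref{sec:cons} shows that the condition is positive definiteness, whatever $\sB$ is.

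\subsubsection{Two dimensions}

Here $\sB=-b\sJ$. Let $k\pm\Delta$ be the eigenvalues of the symmetric part of $\sF$, and let $-a\sJ$ be its antisymmetric part. Then
\[
p=(m\lambda^2+\gamma\lambda+k)^2+(b\lambda+a)^2-\Delta^2 .
\]
Write $p=\sum_i\alpha_i\lambda^{4-i}$. Since $\alpha_0,\alpha_1>0$, the Routh--Hurwitz conditions require the positivity of $\alpha_4$, $\alpha_3$, and
\[
\alpha_1\alpha_2\alpha_3-\alpha_0\alpha_3^2-\alpha_1^2\alpha_4
=4m\gamma^2[(\gamma^2+b^2)\Omega+m\Delta^2].
\]
The exact condition is thus
\begin{equation}
\det\sF>0,\quad\gamma k+ab>0,\quad\Omega+\frac{m\Delta^2}{\gamma^2+b^2}>0 .
\label{RH}
\end{equation}
This calculation is classical~\cite{Bottema,KV}, and we include it for comparison. To first order in $b$, the last inequality is the anisotropic condition of Ref.~\cite{LeeKwon}. A saddle with $\Delta^2>k^2+a^2$ violates the first inequality for every uniform field, although the field in Eq.~(\ref{example}) confines it whenever $ab_0>0$.

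\subsubsection{Arbitrary dimension}

Let $\sF\ne\sF^{\rm T}$ and $\det\sF>0$. We construct $\sB$ by induction on $d$, adding a strong field in one plane at a time. Hao~\cite{Hao} used this step, with the division of the roots into three groups, for symmetric positive-definite $\sF$. What is new here is the choice of the plane and the stabilization of the slow roots by the torque.

Split the space orthogonally into blocks of sizes $d-2$ and $2$. Put $\sG=\sF^{-1}$ and $\sS=\sF_{22}-\sF_{21}\sF_{11}^{-1}\sF_{12}$. We claim that for $d\ge3$ the axes can be chosen so that
\begin{enumerate}
\item[(i)] $\det\sG_{22}>0$,
\item[(ii)] $\sG_{22}$ is not symmetric,
\item[(iii)] $\sF_{11}$ is not symmetric, if $d\ge4$.
\end{enumerate}

The determinant of a $2\times2$ matrix is that of its symmetric part plus the square of its antisymmetric entry. If the symmetric part of $\sG$ has two nonzero eigenvalues of equal sign, their eigenvectors span a plane that satisfies (i). Otherwise, since $d\ge3$, it has a null vector $\vec e$. Then $\sG\vec e$ is nonzero and orthogonal to $\vec e$. On the plane spanned by $\vec e$ and $\sG\vec e$, the symmetric part is singular and the antisymmetric entry is nonzero, so (i) holds again.

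Hence (i) holds on a nonempty open subset of the rotation group $SO(d)$. As $\sF$ and $\sG$ are not symmetric, (ii) and (iii) fail only on proper analytic subsets of this connected group. Such sets are nowhere dense, which proves the claim.

Block inversion now gives $\det\sF_{11}=\det\sF\det\sG_{22}>0$ and $\sS=\sG_{22}^{-1}$. So $\det\sS>0$, and the antisymmetric part of $\sS$ is $-a_S\sJ$ with $a_S\neq0$. There is a field $\sB_1$ that stabilizes $\sF_{11}$. This holds by induction for $d\ge4$, and with $\sB_1=0$ for $d=3$, where $\sF_{11}$ is a positive number. Let $p_1$ be the corresponding characteristic polynomial. For $d=2$ the first block is empty, and we put $\sS=\sF$ and $p_1=\det\sF_{11}=1$.

Take $\sB=\sB_1\oplus(-b\sJ)$ and let $|b|\to\infty$ with $a_Sb>0$. Coefficient by coefficient,
\begin{align}
b^{-2}p(\lambda)&\to\lambda^2p_1(\lambda),\label{lim1}\\
p(\zeta/b)&\to\det\sF_{11}\,(\zeta^2+2a_S\zeta+\det\sS),\label{lim2}\\
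b^{-2d}p(b\zeta)&\to m^{d-2}\zeta^{2d-2}(m^2\zeta^2+1).\label{lim3}
\end{align}
We locate the roots by Rouch\'e's theorem. By Eq.~(\ref{lim1}), $2d-4$ roots tend to those of $p_1$ and are stable. By Eq.~(\ref{lim2}), two roots have the form $[\zeta_\pm+o(1)]/b$, where ${\rm Re}\,\zeta_\pm$ has the sign of $-a_S$. They are stable because $a_Sb>0$.

By Eq.~(\ref{lim3}), the last two roots are complex conjugates with $\lambda/b\to\pm i/m$. The roots of $p$ sum to $-d\gamma/m$, and those of $p_1$ sum to $-(d-2)\gamma/m$. The real part of the last pair therefore tends to $-\gamma/m$. All $2d$ roots are stable for large $|b|$, which proves (C). We have not found this classification in the literature. Special cases may be contained in Ref.~\cite{Kosov}, whose full text was not available to us.

In three dimensions the construction is explicit. Write the force as $-\sK\vr+\vec a\times\vr$ with $\sK$ symmetric, and the Lorentz force as $b\,\hat n\times\vv$. The limit in Eq.~(\ref{lim2}) is $\det\sK+(\vec a+\zeta\hat n)\cdot\sK(\vec a+\zeta\hat n)$. A steady state thus exists for all large $b>0$ if
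\begin{equation}
\det\sK+\vec a\cdot\sK\vec a>0,\quad\hat n\cdot\sK\hat n>0,\quad\vec a\cdot\sK\hat n>0 .
\end{equation}

\section{Non-equilibrium steady state}
\label{sec:ness}

We return to the field $sb_1$ of Sec.~\ref{sec:construction}. Let $\mathcal K$ be the closed region inside the curve $\psi=2$, and let $M$ be the maximum of $(c_0+1)(1+|\vf|^8)$ on $\mathcal K$. Given $\delta>0$, we choose $\Lambda=M/\delta$ in Eq.~(\ref{gchoice}).

The function $s\kappa$ is bounded and independent of $s$. For large $s$, Eq.~(\ref{LW}) therefore holds on the whole phase space. With Eqs.~(\ref{gpos}) and (\ref{gchoice}), it gives
\begin{equation}
\cL W\le M-(M/\delta)\mathbf 1_{\vr\notin\mathcal K}-3E .
\end{equation}
By (F2), for all large $s$,
\begin{equation}
{\rm Prob}(\vr\notin\mathcal K)\le\delta,\qquad\langle v^8\rangle\le M/3 .
\label{local}
\end{equation}

The mean rate of heat flow into the bath is $\langle\dot Q\rangle=\langle(\vv-\vec\eta)\circ\vv\rangle=\langle v^2\rangle-2$, where $\circ$ is the Stratonovich product. To estimate it, we take $\Theta=v^2/2+\epsilon\vf\cdot\sJ\vv$. The power $\vf\cdot\vv$ cancels in $\cL\Theta$, leaving
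\begin{equation}
\cL\Theta=2-v^2+\cL_0(\epsilon\vf\cdot\sJ\vv).
\end{equation}
The last term is bounded by $c\kappa\sigma^2$. The functions $\Theta$, $\cL\Theta$, and $|\nabla_v\Theta|^2$ are bounded by $c\sigma^2$, so they are integrable by Eq.~(\ref{local}). It\^o's formula then gives $\langle\cL\Theta\rangle=0$, and hence
\begin{equation}
|\langle\dot Q\rangle|\le c\langle\kappa\sigma^2\rangle=O(1/s).
\end{equation}
The heat needed to maintain the steady state can thus be made arbitrarily small.

Suppose in addition that the curl of $\vf$ never vanishes, as for a linear torque added to any smooth potential. Circles about any point then have nonzero circulation. We may use $R=\delta\psi/2$ about that point, so that $\mathcal K$ is a disc of radius $\delta$. \emph{A static field can then hold the particle within a distance $\delta$ of any chosen point, with probability at least $1-\delta$ and a heat rate below $\delta$.} The force need not vanish at that point.

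\section{Summary}
\label{sec:summary}

We have extended the magnetic stabilization described by Eq.~(\ref{Omega}) from a harmonic trap with a linear torque to general planar forces. The gradient of the field compensates the conservative part of the force along a family of closed curves. The remaining circulation drives the particle across these curves, inward or outward according to the sign of the field. For analytic forces, the only obstruction to a steady state is a conservative force with a non-normalizable Boltzmann weight. For non-conservative linear forces and uniform fields, the only obstruction in any dimension is $\det\sF\le0$.

The non-uniform fields constructed here may grow very fast with distance. We have not optimized this growth or estimated the relaxation time, and results (A) and (B) are restricted to the plane. One class of smooth, non-analytic forces remains undecided: those whose curl is not identically zero but has compact support and zero integral.

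\appendix

\section{Nested curves with nonzero circulation}

Let $\omega=\partial_xf_y-\partial_yf_x$ and $I(r,\theta)=\int_0^r\omega(r',\theta)\,r'dr'$. By Stokes' theorem, the circulation along a smooth closed curve $r=R(\theta)>0$ is
\begin{equation}
C[R]=\int_0^{2\pi}I(R(\theta),\theta)\,d\theta .
\label{CR}
\end{equation}

Suppose that $C[R]=0$ for all such curves outside some disc. Varying $R$ shows that $\omega=0$ there. The circulation around the disc also vanishes, so $\vf$ is a gradient outside it, contrary to our assumption. Curves with $C\ne0$ therefore exist outside every disc. We can select a sequence $R_1<R_2<\cdots$ with $R_n>n+1$ whose circulations have one sign, which we take to be positive.

We next join $R_n$ to $R_{n+1}$. Along the linear interpolation, the circulation
\[
C_n(\tau)=C[R_n+\tau(R_{n+1}-R_n)],\qquad0\le\tau\le1,
\]
may change sign. Instead we let the curve advance in many narrow fingers. Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. For $0<\delta_n<1/2$ and $0\le t\le1$, put
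\begin{equation}
\tau_n(t,\alpha)=H\!\left(\frac{4t-2-\cos\alpha}{\delta_n}\right).
\end{equation}
This function is nondecreasing in $t$. It equals $0$ for $t\le1/4$ and $1$ for $t\ge7/8$.

The set of $\alpha\in[0,2\pi]$ with $0<\tau_n<1$ has length $O(\sqrt{\delta_n})$, uniformly in $t$. Since $C_n$ is bounded and $C_n(0),C_n(1)>0$, we can fix $\delta_n$ so small that
\begin{equation}
\bar C_n(t)=\frac1{2\pi}\int_0^{2\pi}C_n(\tau_n(t,\alpha))\,d\alpha>0
\end{equation}
for all $t\in[0,1]$. For a positive integer $\ell_n$, define
\begin{equation}
\hat R(n+t,\theta)=R_n+(R_{n+1}-R_n)\,\tau_n(t,\ell_n\theta).
\end{equation}
The integrand in Eq.~(\ref{CR}) is then a fixed, uniformly continuous function of $(t,\theta,\alpha)$, evaluated at $\alpha=\ell_n\theta$. Dividing the integral into $\ell_n$ periods shows that $C[\hat R(n+t,\cdot)]\to\bar C_n(t)$ as $\ell_n\to\infty$, uniformly in $t$. We fix $\ell_n$ so large that this circulation is positive for all $t$.

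The pieces join to a smooth function $\hat R(\psi,\theta)$ with $\partial_\psi\hat R\ge0$, because they do not depend on $t$ near the junctions. By continuity and compactness, there is a positive continuous function $\phi(\psi)<1$ such that $C[\hat R(\psi,\cdot)-z]>0$ for $0\le z\le\phi(\psi)$. Let $\mu_0$ satisfy Eq.~(\ref{mu}) for this $\phi$. Then
\begin{equation}
R(\psi,\theta)=\hat R(\psi,\theta)-\mu_0(\psi)
\end{equation}
is positive and smooth, has $\partial_\psi R>0$, tends to infinity uniformly in $\theta$, and has positive circulation for every $\psi\ge1$.

\end{document}
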